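# Avoided dressed state crossings of every order in parametrically pumped cavity QED: deterministic generation of arbitrary even and odd superpositions of Fock states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametric pump turns crossings of Jaynes–Cummings dressed states into avoided crossings. This effect has been used to herald a few two-component superpositions of Fock states with fidelity above 95%. We obtain the leading splitting of every such crossing in closed form. We then prove that the pump alone, without a qubit drive, tunable coupling or measurement, prepares every finite superposition of even or of odd Fock states. For up to $L$ excitations and error $\epsilon$, weak Gaussian pulses need a time $O([L\ln(L/\epsilon)]^{3/2}/g)$, where $g$ is the qubit–cavity coupling. Maximally entangled qubit–field states are reached at the same rate. A strong pump with squeezing parameter at most $R$ needs only a time $\pi\sqrt L/(g\sinh R)$, at any accuracy. For equally weighted superpositions of the vacuum and a higher Fock state, this time is optimal within a constant factor. At large $R$ it is shorter than any pump-free protocol with the same coupling allows. The Fock space is never truncated.

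## Introduction

Two energy levels that would cross as a parameter is varied generally repel once a perturbation couples them [1]. Near the avoided crossing the eigenstates mix the two levels, which makes such crossings useful for building quantum states. They underlie multiphoton Rabi oscillations [2] and adiabatic preparation of Fock states [3]. Superpositions of Fock states of one parity are natural targets, since they include the words of the simplest binomial code [4].

Ping, Li, Zhu, Yang and Agarwal [5] showed that a parametric pump opens crossings between dressed states of the Jaynes–Cummings (JC) model. Using two crossings, they numerically obtained $|0\rangle+i|2\rangle$, $|0\rangle+i|4\rangle$ and $|1\rangle+i|3\rangle$, conditioned on a qubit measurement. They reported fidelity above 95% and concurrence above 90%.

Pump pulses have also been optimized numerically, both together with coherent drives [6] and in a two-mode cavity, where a four-photon Fock state reaches 95% fidelity [7]. Control theory gives approximate controllability of a driven JC model for generic parameters [8], and averaging methods give error bounds that fall as a power of the time [9]. If the qubit can be driven and the coupling switched, the Law–Eberly protocol prepares any finite superposition exactly [10]. Qubit drives also give universal control [11,12].

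In this paper the pump is the only control, as in Ref. [5]. We first find the splitting of all avoided crossings. We then show that every finite superposition allowed by parity can be prepared with an error that falls faster than any power of the time. Finally, we bound the shortest preparation time from both sides. To our knowledge these three results are new. All are analytical, and two technical proofs are given in the supplementary material.

We consider a qubit and a cavity of equal frequency, with fixed coupling $g>0$. In the frame rotating at this frequency,

$$H(t)=g(a\sigma_++a^\dagger\sigma_-)+\xi(t)a^{\dagger2}+\xi^*(t)a^2, \tag{1}$$

where $\xi$ is the pump. The parity of $\hat N=a^\dagger a+\sigma_+\sigma_-$ is conserved. We start from $|e,0\rangle$, so $\hat N$ stays odd. For odd $L$, let

$$\mathcal K_L={\rm span}\{|e,0\rangle,|g,1\rangle,|e,2\rangle,\dots,|g,L\rangle\}.$$

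Writing $\xi=G\exp(i\phi+2i\int\Delta\,dt)$ and passing to the frame $\exp[i(\phi/2+\int\Delta\,dt)\hat N]$ gives

$$H=H_0(\Delta)+Ga^{\dagger2}+G^*a^2,\qquad H_0(\Delta)=\Delta\hat N+g(a\sigma_++a^\dagger\sigma_-). \tag{2}$$

For constant $\Delta$ and real constant $G$, this is the Hamiltonian of Ref. [5].

We label the dressed states by $x=\pm\sqrt N$. Thus $|D_x\rangle=(|g,N\rangle\pm|e,N-1\rangle)/\sqrt2$ and $|D_0\rangle=|g,0\rangle$. Their energies $E_x=\Delta x^2+gx$ satisfy

$$E_x-E_y=(x-y)[\Delta(x+y)+g]. \tag{3}$$

Levels of different doublets therefore cross at $\Delta_0=-g/(x+y)$. No third level shares their energy $E_*$, because $E_x$ is quadratic in $x$.

To include the pump we use a squeezed frame [13] with its counterdiabatic term [14]. For a constant $\Omega$ and a real function $r(t)$, choose

$$\Delta=\Omega\cosh2r,\qquad G=\tfrac12(\Omega\sinh2r-i\dot r). \tag{4}$$

Let $\Sigma(r)=\exp[r(a^2-a^{\dagger2})/2]$, so that $\Sigma^\dagger a\Sigma=a\cosh r-a^\dagger\sinh r$. The two-photon terms cancel in $\tilde H=\Sigma^\dagger H\Sigma-i\Sigma^\dagger\dot\Sigma$. Up to a scalar, $\tilde H=H_0(\Omega)+V(r)$ exactly, where

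$$V(r)=2\Omega\sinh^2\!r\,\sigma_+\sigma_-+g(\cosh r-1)(a\sigma_++a^\dagger\sigma_-)-g\sinh r\,(a^\dagger\sigma_++a\sigma_-). \tag{5}$$

Consider first a constant pump with $0<|G|<|\Delta|/2$. As in the anisotropic Rabi model [15], $\tilde H$ is tridiagonal in photon number within each parity sector, and its off-diagonal elements are nonzero. An eigenvector is then fixed by its first component, so levels of equal parity never meet. Our first result gives their closest approach.

*Let $x^2=N$ and $y^2=N+2k$, with $k\ge1$. As $G\to0$, the minimum splitting near $\Delta_0=-g/(x+y)$ is*

$$\delta E=\frac{c_N\,g^{2k-1}|G|^k}{4^{k-1}[(k-1)!]^2\,|\Delta_0|^{3k-2}}\sqrt{\frac{(N+2k-1)!}{N!}}\;[1+O(G/g)], \tag{6}$$

*where $c_0=\sqrt2$ and $c_N=1$ otherwise. The remainder depends on the crossing.*

To derive this, note that $W=a^\dagger\sigma_+$ is the only term in $V$ that raises $\hat N$, and that $r=G/\Delta+O(G^3)$. As for other multiphoton resonances [2,16], the lowest-order coupling is a product,

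$$M=(-gG/\Delta_0)^k\langle D_y|W(\mathcal RW)^{k-1}|D_x\rangle,\qquad \mathcal R=[E_*-H_0(\Delta_0)]^{-1}.$$

Now $W|g,j\rangle=\sqrt{j+1}\,|e,j+1\rangle$, and $W$ annihilates states with the qubit excited. Each intermediate doublet $j=N+2l$ therefore contributes a single matrix element,

$$\langle g,j|\mathcal R|e,j-1\rangle=\frac{g\sqrt j}{(E_*-j\Delta_0)^2-g^2j}=\frac{g\sqrt j}{\Delta_0^2(j-N)(j-N-2k)}.$$

The denominator factorizes because it is quadratic in $j$ and vanishes at both crossing levels.

For $l=1,\dots,k-1$, the denominators have a product of modulus $(4\Delta_0^2)^{k-1}[(k-1)!]^2$. The square roots combine into the one in Eq. (6), and the two end states contribute $c_N/2$. Hence $2|M|$ is the leading term of Eq. (6). The remainder is bounded in the supplementary material.

For crossing I of Ref. [5], $(x,y)=(1,-\sqrt3)$, we recover $(\sqrt6-\sqrt2)|G|$. For crossing II, $(1,-\sqrt5)$, we find $\frac{\sqrt6}{2}(\sqrt5-1)^4G^2/g\approx2.86\,G^2/g$.

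Before shaping the pump, it helps to see what limits a constant one. At crossing I the target is $(|D_{-1}\rangle+i|D_{-\sqrt3}\rangle)/\sqrt2$, approached at $T\simeq\pi/\delta E$. The exact eigenvector near $|D_{-\sqrt5}\rangle$ has overlap $O(G^2)$ with $|e,0\rangle$, and hence with the evolving state at all times. Expanding this eigenvector to first order shows that a state near the target has an unwanted five-excitation component. To leading order, the fidelity obeys

$$1-\mathcal F\ \ge\ \frac12\left(\frac{\sqrt5+\sqrt3}{1+2\sqrt3-\sqrt5}\right)^2\frac{G^2}{g^2}\approx\frac{14.6}{(gT)^2}. \tag{7}$$

Our second and main result removes this power law, for all targets.

*There is an absolute constant $C$ with the following property. For every odd $L\ge3$, unit vector $\Psi\in\mathcal K_L$ and $0<\epsilon<1/2$, a sequence of $2L+4$ pump pulses takes $|e,0\rangle$ to within norm distance $\epsilon$ of $\Psi$, up to a global phase. The total duration and the pump strength satisfy*

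$$T\le\frac Cg\left[L\ln\frac L\epsilon\right]^{3/2},\qquad |\xi(t)|\le\frac{Cg}{\ln(L/\epsilon)}. \tag{8}$$

We use the first-order crossings $\{\pm\sqrt{J-2},\mp\sqrt J\}$ for $J=3,5,\dots,L$, together with $\{1,\sqrt3\}$, for which $J=3$. We call these $L$ pairs links. They join the $L+1$ dressed states of $\mathcal K_L$ into a tree. Similar zigzag paths, driven through the qubit, appear in Ref. [11].

To address a link $\{x,y\}$ with $y^2=J$, insert in Eq. (4)

$$\Omega=-\frac g{x+y},\qquad r(t)=\rho\,e^{-t^2/2\tau^2},\qquad \tau=\frac{\ell\sqrt J}{c\,g},\qquad |t|\le\sqrt{2\ell}\,\tau. \tag{9}$$

Here $c$ is an absolute constant and $\ell$ sets the accuracy. The supplementary material proves the following property, with absolute implied constants.

*For $\ell$ above an absolute constant, some amplitude $\rho=O(1/(J\ell))$ makes this pulse act on $\mathcal K_J$ as an equal-weight beam splitter, up to an error $O(\sqrt J e^{-\ell})$ in operator norm. The beam splitter acts on the link as a $2\times2$ unitary $B$ whose entries all have modulus $1/\sqrt2$. It multiplies every other dressed state of $\mathcal K_J$ by a phase.*

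The pump phase $\phi$ conjugates the pulse by $e^{i\phi\hat N/2}$. This multiplies $B_{yx}$ by $e^{i\phi}$ and $B_{xy}$ by $e^{-i\phi}$, and leaves all diagonal entries unchanged. For input amplitudes $\alpha_x,\alpha_y$, the output population of $x$ is

$$\tfrac12(|\alpha_x|^2+|\alpha_y|^2)+|\alpha_x\alpha_y|\cos(\phi+{\rm const}).$$

One pulse can thus equalize the two populations, and a second can divide them in any ratio. The Stark shifts need not be cancelled, since they only alter $\rho$ and fixed phases.

The initial state is $(|D_1\rangle-|D_{-1}\rangle)/\sqrt2$. A pair of pulses on $\{-1,\sqrt3\}$ and a pair on $\{1,\sqrt3\}$ collect it in $|D_1\rangle$. We then traverse the tree from this root in order of increasing $J$, so the state lies in $\mathcal K_J$ whenever a link with that $J$ is addressed. On each link, one pair of pulses sends to the empty level the total target population of that level and its descendants.

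Shifting both pump phases of this pair by the same amount changes only the phase of the transferred amplitude. These shifts set all relative phases, working outward from the root. Ideal beam splitters therefore produce $\Psi$ exactly.

The evolution is unitary, so the errors of the actual pulses add up to $O(L^{3/2}e^{-\ell})$. Each pulse lasts $O(\sqrt L\,\ell^{3/2}/g)$, and Eq. (4) gives $|G|=O(g/\ell)$. Taking $\ell=\ln(L^{3/2}/\epsilon)+O(1)$ proves Eq. (8).

Next we ask how fast the preparation can be if the pump is strong. Let $U_P(t)$ be the propagator of the pump terms of Eq. (1) alone, and write $U_P^\dagger aU_P=ua+va^\dagger$. We say that the squeezing is at most $R$ if $|v(t)|\le\sinh R$ throughout. Let $T_R(\Psi)$ be the infimum of the times within which such pumps approach $\Psi$ with arbitrarily small error.

*Let $R>0$, and let $\Psi\in\mathcal K_L$ have highest photon number $n$ and mean photon number $\bar n$. Then*

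$$\frac{\sqrt\nu}{g\cosh R}\le T_R(\Psi)\le\frac{\pi\sqrt n}{g\sinh R},\qquad \nu=\sqrt{(\bar n+\tfrac12)^2-|\langle a^2\rangle_\Psi|^2}-\tfrac12. \tag{10}$$

*Without the pump, a time $\sqrt{\bar n}/g$ is necessary, even with arbitrary qubit drives, coherent cavity drives and a tunable coupling of modulus at most $g$.*

For the proof we use the interaction picture of the pump,

$$H_I=g[(ua+va^\dagger)\sigma_++{\rm h.c.}].$$

A constant pump with $\Delta>2|G|$ and $\Omega=\sqrt{\Delta^2-4|G|^2}$ gives $|v|=(2|G|/\Omega)|\sin\Omega t|$. At $t=\pi/\Omega$ it leaves $v=0$ and $u=e^{i\pi(\Delta/\Omega-1)}$. Repeating this with small $|G|/\Omega$ gives $u$ any phase within the squeezing bound. A resonant pump then reaches any pair $(u,v)$ with $|u|=\cosh R$ and $|v|=\sinh R$.

Such a path is reversed by $\xi(t)\to-\xi(-t)$ and shortened by $\xi(t)\to\lambda\xi(\lambda t)$. The coefficients of $H_I$ stay bounded, so the evolution under $H_I$ during a transfer tends strongly to the identity as $\lambda\to\infty$.

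Alternating rapidly between $(u,v)$ and $(u,-v)$ produces $g(ua\sigma_++{\rm h.c.})$. This is Hamiltonian amplification [17]. Alternating between $(u,v)$ and $(-u,v)$ produces the anti-JC coupling $g(va^\dagger\sigma_++{\rm h.c.})$, which takes the place of a qubit drive. All these Hamiltonians are essentially self-adjoint on finite Fock superpositions, so the Trotter products converge strongly [18]. At the end we return to $(u,v)=(1,0)$.

The two couplings act on alternate bonds of the chain $|e,0\rangle,|g,1\rangle,|e,2\rangle,\dots$, and their phases are free. We argue backward, as in Ref. [10]. If $m$ is the highest occupied photon number, a rotation by at most $\pi/2$ on the bond $(m-1,m)$ empties that site and populates nothing above it. This takes at most $\pi/(2g\sqrt m\sinh R)$. Reversing the resulting sequence and using $\sum_{m\le n}m^{-1/2}\le2\sqrt n$ gives the upper bound.

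For the lower bound we may assume $\nu>0$. The Heisenberg equation under $H_I$ is $\dot a=-ig(v\sigma_++u^*\sigma_-)$, whose right side has norm $g|u|\le g\cosh R$. The cavity starts empty, so the final state $\psi$ obeys

$$\|b\psi\|\le gT\cosh R,\qquad b=U_PaU_P^\dagger=u^*a-va^\dagger .$$

If $\|\psi-\Psi\|\le\epsilon$, it follows that

$$\|b\Psi\|^2\le\|b\Psi\|\,gT\cosh R+\epsilon\|b^\dagger b\Psi\|.$$

With $|v|=\sinh s$, we also have

$$\|b\Psi\|^2\ge(\bar n+\tfrac12)\cosh2s-|\langle a^2\rangle_\Psi|\sinh2s-\tfrac12\ge\nu .$$

The ratio $\|b^\dagger b\Psi\|/\|b\Psi\|^2$ is bounded at fixed $\Psi$ and $R$, so letting $\epsilon\to0$ proves Eq. (10).

Without the pump, $b=a$ and $\|b\Psi\|^2=\bar n$. Qubit drives commute with $a$, and a weaker coupling only reduces $\|\dot a\|$. A coherent cavity drive adds a qubit term to $H_I$ and a constant to $b$. The constant keeps the ratio bounded, and it only increases $\|b\Psi\|$ because $\langle a\rangle_\Psi=0$. This proves the last assertion.

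For the equally weighted state $|e\rangle(|0\rangle+e^{i\varphi}|n\rangle)/\sqrt2$ with even $n\ge4$, we have $\nu=\bar n=n/2$. The bounds in Eq. (10) then differ by the factor $\sqrt2\,\pi\coth R$, independently of $n$. Once $\sinh R>\sqrt2\,\pi$, the pump alone is faster than every pump-free protocol with the same coupling.

Finally, we turn to fidelity and entanglement. Let $|{\rm even}\rangle$ and $|{\rm odd}\rangle$ be any normalized finite superpositions of even and odd Fock states. The product states $|e\rangle|{\rm even}\rangle$ and $|g\rangle|{\rm odd}\rangle$ are allowed targets, so no measurement is needed. By Eq. (8), weak pulses of sufficiently long total duration $T$ achieve

$$1-\mathcal F\le L^2\exp\!\left[-\frac2L\left(\frac{gT}{C}\right)^{2/3}\right], \tag{11}$$

in place of Eq. (7).

The maximally entangled state $(|e\rangle|{\rm even}\rangle+|g\rangle|{\rm odd}\rangle)/\sqrt2$ is also an allowed target. By parity, the output has the form $\cos\beta\,|e\rangle|f_e\rangle+\sin\beta\,|g\rangle|f_g\rangle$, with orthonormal field states and $0\le\beta\le\pi/2$. Its concurrence is $\mathcal C=\sin2\beta$, while $\mathcal F\le(1+\sin2\beta)/2$. Hence $1-\mathcal C\le2(1-\mathcal F)$.

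These results have limits. They concern the lossless Hamiltonian (1), and the state continues to evolve under $g$ after time $T$. The constant $C$ is not optimized, so Eq. (11) improves the scaling and makes no claim at the particular time $gt\approx31$ used in Ref. [5]. The pulse amplitudes and phases are fixed by a convergent series and are not given in closed form. The strong-pump scheme needs a growing pump amplitude as $\epsilon\to0$, which the rotating-wave approximation behind Eq. (1) will eventually limit.

In conclusion, all parametrically induced avoided crossings of the JC ladder obey one formula. The first-order crossings suffice to prepare any finite even or odd superposition deterministically, with any number of components and any weights. The time needed is polylogarithmic in the inverse error, and maximal entanglement is reached at the same rate. With strong modulation, the same pump passes the speed limit of the unpumped JC model.

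## Supplementary material

**Remainder in Eq. (6).** Work in one parity sector. Let $\Pi$ project on the two crossing levels, and let $Q=1-\Pi$. The two eigenvalues near $E_*$ solve $\det[F(E)-E]=0$, where

$$F(E)=\Pi\tilde H\Pi+\Pi VQ(E-Q\tilde HQ)^{-1}QV\Pi .$$

The perturbation $\tilde H-H_0(\Delta_0)$ is relatively bounded with respect to $H_0(\Delta_0)$. The Neumann series of the resolvent therefore converges near the crossing.

The diagonal elements of $F$ are $E_x(\Delta)$ and $E_y(\Delta)$, plus analytic terms of order $G^2$. Every contribution to $F_{yx}$ contains at least $k$ factors $W\sinh r$, so

$$F_{yx}=M\,[1+O(|G|+|\Delta-\Delta_0|+|E-E_*|)].$$

Let $e_x$ solve $F_{xx}(e_x)=e_x$, and define $e_y$ likewise. The secular equation becomes $(E-e_x)(E-e_y)=\mu^2$, with $\mu=|F_{yx}|[1+O(G^2)]$. If $\mu_\pm$ are the values of $\mu$ at the two roots, their separation is

$$\sqrt{d^2+\mu_+^2}+\sqrt{d^2+\mu_-^2},\qquad d=\tfrac12(e_y-e_x)=k(\Delta-\Delta_0)+O(G^2).$$

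The quantity $d$ vanishes at some $\Delta=\Delta_0+O(G^2)$, where the separation is $2|M|[1+O(G)]$. Any smaller separation requires $d=O(G)$. Then $\Delta-\Delta_0$ and $E-E_*$ are $O(G)$, so again $\mu_\pm=|M|[1+O(G)]$. This proves Eq. (6).

**The beam-splitter pulse.** Below, $H_0=H_0(\Omega)$ is restricted to odd $\hat N$, and all implied constants are absolute.

*(i) Level spacing.* For a zigzag link put $A=2|\Omega|/g=\sqrt{J-2}+\sqrt J$. Two distinct levels with excitation numbers $m\le J$ and $m+2q$ are separated by

$$g\,\big|qA\pm\sqrt m\pm\sqrt{m+2q}\big|,$$

with signs fixed by their labels. There are three cases.

- For $q=0$ the separation is $2g\sqrt m$.
- For $q\ge2$ it is at least $g(2\sqrt{J-2}+\sqrt J-\sqrt{J+4})\ge g$.
- For $q=1$ it is at least $g(A-1)\ge g$ unless both signs are negative. In that case it vanishes only for $m=J-2$, which is the link itself. Otherwise it is at least $g(\sqrt{J+2}-\sqrt{J-2})\ge2g/\sqrt J$.

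For the link $\{1,\sqrt3\}$, Eq. (3) shows that a level $z$ can be degenerate only with $1+\sqrt3-z$. For $z=-1$ or $-\sqrt3$, this number has an irrational square and is not a label. The spectrum has no accumulation point, so the relevant spacings exceed a fixed multiple of $g$.

Thus, for an absolute $c\in(0,1]$, each eigenvalue of $H_0$ on $\mathcal K_J$ lies at least $\gamma=cg/\sqrt J$ from the rest of the spectrum. Among these eigenvalues only that of the link is degenerate. In Eq. (9), $\gamma\tau=\ell$.

*(ii) Convergence.* For now, let the Gaussian extend over all times. Restrict its amplitude by

$$0\le\theta\equiv\tfrac12g\sqrt{J-1}\int r\,dt\le1,$$

which gives $\rho=O(1/(J\ell))$.

The operator $V$ maps $\mathcal K_j$ into $\mathcal K_{j+2}$. Since $|\Omega|\le g\sqrt J$, Eq. (5) gives

$$\|V(r)\chi\|\le2g|r|\sqrt{j+1}\,\|\chi\|$$

for $\chi\in\mathcal K_j$, $j\ge J$ and complex $|r|\le1/4$.

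Let $S=\sum_pS_p[r]$ be the Dyson series of the full pulse in the interaction picture of $H_0$. Using $J+1+2l\le(J+1)(l+1)$, we find for unit $\psi\in\mathcal K_J$

$$\|S_p[r]\psi\|\le\frac{\Theta^p}{\sqrt{p!}},\qquad \Theta=2g\sqrt{J+1}\int|r|\,dt. \tag{12}$$

For large $\ell$ this applies both to $r(t)$ and to $r(t\pm i\tau)$, with $\Theta\le4\sqrt{2e}$. The sums are therefore bounded by an absolute constant, and $S\psi$ is continuous in $\theta$.

*(iii) Leakage.* We use complex time, as in the theory of nonadiabatic transitions [19]. In $S_p$, hold the time differences fixed and shift the common time variable by $ih$. The integrand is entire, decays as a Gaussian and involves finitely many levels. Cauchy's theorem gives

$$S_p[r]\psi=e^{-hH_0}S_p[r(\cdot+ih)]\,e^{hH_0}\psi .$$

Let $\psi\in\mathcal K_J$ be a unit vector of energy $E$, and let $P_E$ be the corresponding eigenprojector. Take $h=\tau$ for final energies above $E$ and $h=-\tau$ for those below. Steps (i) and (ii) yield

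$$\|(1-P_E)S\psi\|=O(e^{-\gamma\tau})=O(e^{-\ell}). \tag{13}$$

There are $J$ such eigenspaces. On $\mathcal K_J$, the operator $S$ is therefore within $O(\sqrt Je^{-\ell})$ of $\sum_EP_ESP_E$. Since $S$ preserves norms, each block $P_ESP_E$ is within $O(e^{-2\ell})$ of a unitary.

*(iv) Equal weights.* Set the energy of the link to zero, let $\Pi$ project on the link, and put $Q=1-\Pi$. Write $V=rV_1+V_2$, with $V_1=-g(W+W^\dagger)$ and $\|V_2\Pi\|=O(g\sqrt J\,r^2)$.

The matrix $\Pi V_1\Pi$ has zero diagonal, and its off-diagonal elements have modulus $g\sqrt{J-1}/2$. The solution of $i\dot\chi=r\Pi V_1\chi$ that starts at $|D_x\rangle$ thus rotates through the angle $\theta$.

Put $X=(QH_0Q)^{-1}QV_1\Pi$, so that $\|X\|\le g\sqrt{J+1}/\gamma=O(J)$. Direct substitution gives

$$(i\partial_t-H_0-V)(1-rX)\chi=(-i\dot rX-r^2X\Pi V_1-V_2+rVX)\chi .$$

We have $\int|\dot r|\,dt=2\rho$ and $g\sqrt J\int r^2dt=O(\rho)$. The norm of the right side therefore integrates to $O(\rho J)=O(1/\ell)$. Duhamel's formula gives

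$$|\langle D_y|S|D_x\rangle|=\sin\theta+O(1/\ell).$$

The left side vanishes at $\theta=0$. For large $\ell$ it exceeds $1/\sqrt2$ at $\theta=1$. By continuity it equals $1/\sqrt2$ exactly at some $\theta=\pi/4+O(1/\ell)$, and this choice fixes $\rho$. By step (iii), the link block is then within $O(e^{-2\ell})$ of a unitary whose entries all have modulus $1/\sqrt2$.

*(v) Finite duration.* The tails $|t|>\sqrt{2\ell}\,\tau$ contain at most a fraction $e^{-\ell}$ of the pulse area. By Eq. (12), each tail changes a unit vector of $\mathcal K_J$ by $O(e^{-\ell})$.

At the two cutoffs $r=\rho e^{-\ell}$. Entering or leaving the squeezed frame then costs

$$\|(\Sigma(\pm r)-1)\psi\|\le(J+1)\rho\,e^{-\ell}=O(e^{-\ell}).$$

We apply these bounds to the input and to the ideal output, both of which lie in $\mathcal K_J$. The remaining transformations back to the frame of Eq. (1) are diagonal in the dressed basis, so they only change phases. This proves the beam-splitter property.

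## References

[1] L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. A **137**, 696 (1932).

[2] K. K. W. Ma and C. K. Law, Phys. Rev. A **92**, 023842 (2015); L. Garziano *et al.*, Phys. Rev. A **92**, 063830 (2015).

[3] R. Yanagimoto, E. Ng, T. Onodera, and H. Mabuchi, arXiv:1812.07717.

[4] M. H. Michael *et al.*, Phys. Rev. X **6**, 031006 (2016).

[5] L. L. Ping, W. Li, C. J. Zhu, Y. P. Yang, and G. S. Agarwal, arXiv:2110.12557.

[6] Q. Ansel, D. Sugny, and B. Bellomo, arXiv:2107.07992.

[7] A. Krstić *et al.*, Phys. Rev. Lett. **133**, 203605 (2024); B. Stodd, P. Tiwari, R. Sondenheimer, S. Saravi, and M. Gärttner, arXiv:2606.27158.

[8] R. Liang, E. Pozzoli, M. Leibscher, M. Sigalotti, C. P. Koch, and U. Boscain, arXiv:2504.17303.

[9] T. Chambrion, arXiv:1103.1130; A. Duca, arXiv:1705.03564.

[10] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996). For a general form of the argument, see A. M. Bloch, R. W. Brockett, and C. Rangan, arXiv:quant-ph/0608075.

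[11] F. W. Strauch, Phys. Rev. Lett. **109**, 210501 (2012).

[12] B. Mischuck and K. Mølmer, Phys. Rev. A **87**, 022341 (2013); J. Huang, E. Kasaba, T. J. DiNapoli, T. Roy, and S. Chakram, arXiv:2605.18658.

[13] W. Qin *et al.*, Phys. Rev. Lett. **120**, 093601 (2018); C. Leroux, L. C. G. Govia, and A. A. Clerk, Phys. Rev. Lett. **120**, 093602 (2018).

[14] Y.-H. Chen, W. Qin, X. Wang, A. Miranowicz, and F. Nori, Phys. Rev. Lett. **126**, 023602 (2021).

[15] Q.-T. Xie, S. Cui, J.-P. Cao, L. Amico, and H. Fan, Phys. Rev. X **4**, 021046 (2014); M. Tomka, O. El Araby, M. Pletyukhov, and V. Gritsev, Phys. Rev. A **90**, 063839 (2014).

[16] J. H. Shirley, Phys. Rev. **138**, B979 (1965).

[17] C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, arXiv:1806.00444; S. C. Burd *et al.*, arXiv:2304.05529.

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Theorem VIII.31: if $A$ and $B$ are self-adjoint and $A+B$ is essentially self-adjoint on their common domain, then $(e^{itA/m}e^{itB/m})^m\to e^{it(A+B)}$ strongly.

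[19] A. M. Dykhne, Sov. Phys. JETP **14**, 941 (1962); J. P. Davis and P. Pechukas, J. Chem. Phys. **64**, 3129 (1976).
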